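# Extended $F_4$-buildings without a group action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Pasechnik and Shpectorov found seven $c.F_4(t)$-geometries satisfying two natural conditions, (a) and (b). They proved that for $t=4$ the Baby Monster geometry is the only one. We prove that their list is complete for every $t$, with no assumption on automorphisms or finiteness. The new case is $t=2$. For $t=4$ we also replace (b) by a weaker condition on residues, and show that exactly one more geometry appears.

## 1. Introduction

For $t=1,2,4$ let $\mathcal F$ be the $F_4$-building with orders $(2,2,t,t)$. Its group of type-preserving automorphisms is, respectively,
$$F=\Omega_8^+(2){:}S_3,\qquad F_4(2),\qquad {}^2E_6(2){:}S_3 .$$
Its elements are called points, lines, planes and symps. Let $\Delta$ be the graph on the points in which two points are adjacent if they lie in a common symp. This is the commuting graph of a class of root involutions of $F$.

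A *$c.F_4(t)$-geometry* is a residually connected geometry $\mathcal E$ with diagram
$$\underset{1}{\circ}\overset{c}{\text{---}}\underset{2}{\circ}\text{---}\underset{2}{\circ}\!=\!=\!\underset{t}{\circ}\text{---}\underset{t}{\circ}$$
in which every element of type 1 has residue $\mathcal F$. The elements of types 1 and 2 are the vertices and edges of a graph $\Gamma$. The conditions studied in [IPS] are:

* **(a)** $\Gamma$ has no multiple edges.
* **(b)** Three vertices are pairwise adjacent if and only if they are incident with a common element of type 5.

Geometries satisfying (a) and (b) correspond to connected graphs that are locally $\Delta$ [IPS, 3.1, 3.3]. Seven examples are given in [IPS, §4].

| $t$ | group | vertices |
|---|---|---|
| 1 | $Fi_{22}$ | 61 776 |
| 1 | $3\cdot Fi_{22}$ | 185 328 |
| 2 | ${}^2E_6(2)$ | 23 113 728 |
| 2 | $3\cdot{}^2E_6(2)$ | 69 341 184 |
| 2 | $E_6(2)$ | 64 884 736 |
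| 2 | $2^{26}{:}F_4(2)$ | 67 108 864 |
| 4 | $B$ | 13 571 955 000 |

**Previous results.** For $t=4$, Ivanov [I] characterised the Baby Monster graph $\Theta$ assuming a group action. His theorem implies that the clique complex of $\Theta$ is simply connected. The main theorem of [IPS] removes the group action.

For $t=1$, Ivanov and Wiedorn [IW] characterised the two examples combinatorially, without a group action.

For $t=2$, [IPS] lists the possible components of $\mu$-graphs, and Ivanov and Pasechnik [IP] study the four examples in detail. I recall that Wiedorn treated the flag-transitive case, though I could not consult that work. I know of no classification for $t=2$ without a group action.

**Theorem A.** *For $t\in\{1,2,4\}$, every connected graph that is locally $\Delta$ is one of the seven graphs in the table. In particular, there are exactly four $c.F_4(2)$-geometries satisfying (a) and (b).*

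The new part is $t=2$. I claim no novelty for $t=1$, but include a proof because the method covers it.

Under (a) and (b), the residue of an element of type 5 is the following geometry $\mathcal H$ ([CP], [IPS, 3.4]). Let $W$ be a symplectic $\mathbb F_2$-space of dimension $6,6,8$ for $t=1,2,4$.

* For $t=2$, the vertices are the 64 vectors of $W$.
* For $t=1,4$, the quadratic forms polarising to the symplectic form constitute an affine space over $W$. The vertices are the 36 forms of plus type and the 120 forms of minus type, respectively.

The elements of $\mathcal H$ are the affine subspaces that consist of vertices and have totally isotropic direction. Its automorphism group is $Sp_6(2)$, $2^6{:}Sp_6(2)$ or $Sp_8(2)$.

A triangle $\{x,x+a,x+b\}$ is *short* if $(a,b)=0$, and *long* otherwise. Any four vertices of $\mathcal H$ contain an even number of long triangles; we call this *parity*. Let $\hat{\mathcal H}$ be the double cover of $\mathcal H$ in which exactly the short triangles lift to triangles. Consider the condition:

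* **(c)** The residue of every element of type 5 is isomorphic to $\mathcal H$ or $\hat{\mathcal H}$. Both may occur in the same geometry.

The Baby Monster geometry $\mathcal E(B)$ has a double cover $\hat{\mathcal E}(B)$, with graph $\hat\Theta$, in which all these residues are $\hat{\mathcal H}$ [IPS, §4].

**Theorem B.** *The only $c.F_4(4)$-geometries satisfying (a) and (c) are $\mathcal E(B)$ and $\hat{\mathcal E}(B)$.*

Since $\hat{\mathcal E}(B)$ violates (b), this contains the main theorem of [IPS], which is the case $t=4$ of Theorem A. For geometries with the intersection property, (c) excludes only the affine polar space on 256 points [CP]. That residue occurs in the examples built from representations in [IPS, §4], so (c) cannot be dropped.

**Method.** We continue local isomorphisms along paths, as in Cartan's treatment of locally symmetric spaces. The use of root involutions as local symmetries comes from [IPS]. Statement numbers in [IPS] refer to the arXiv version.

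## 2. The building

Two distinct points are collinear, symplectic, special or opposite. Symplectic points $p,q$ lie in a unique symp $S(p,q)$. The *star* $St(p)$ is the union of the symps on $p$, that is, the closed neighbourhood of $p$ in $\Delta$. The root involution $\pi_p$ fixes exactly the points of $St(p)$. For a line $\ell$, let $Y_\ell$ be the union of the symps on $\ell$.

The lines on $p$ are the points of a dual polar space $\Lambda_p$, whose quads are the symps on $p$. Dually, the symps on $p$ are the points of a polar space $P_p$. The planes and symps on a line form a projective plane of order $t$ (a triangle if $t=1$). The symbol $\perp$ always refers to a polar space. An $\mathbb F_2$-valued function on a geometry with three points per line is *additive* if it sums to zero on every line.

We use the following standard facts; see [Co], [CC], [BCN, Ch. 9] and [IPS, §2].

**(B1)** Symps are convex polar spaces $Q^+(5,2)$, $W(5,2)$ or $Q^-(7,2)$. A point $u$ outside a symp $S$ satisfies one of the following:

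* $u$ is collinear with no point of $S$, and $|St(u)\cap S|=1$;
* the points of $S$ collinear with $u$ form a line $L(u)$, and $St(u)\cap S=L(u)^\perp$.

Every line of $S$ is some $L(u)$. In both cases $\pi_u$ acts nontrivially on $S$. It also follows that a triangle of $\Delta$ containing a collinear pair lies in a symp.

**(B2)** Points other than $p$ on distinct lines $\ell,m\in\Lambda_p$ are collinear, symplectic or special according as $d(\ell,m)=1,2,3$. The lines at distance 3 from $\ell$ form a connected subgraph of $\Lambda_p$, the *far graph*.

For $t=4$ the far graph is the graph on Hermitian $3\times3$ matrices over $\mathbb F_4$, with $X$ adjacent to $X+R$ when $R$ has rank one. The 21 matrices $R$ correspond to the quads on $\ell$. The third point on the line through $X$ and $X+R$ lies in the quad corresponding to $R$.

**(B3)** The stabiliser $F_p$ induces the full automorphism group of $\Lambda_p$, with kernel $O_p=O_2(F_p)$. The group $O_p$ is generated by the $\pi_q$ with $q$ collinear with $p$. We have $C_F(O_p)=Z(O_p)$, and $|O_p/Z(O_p)|=2^8,2^8,2^{20}$ for $t=1,2,4$. For $t\ne2$, $Z(O_p)=\langle\pi_p\rangle$.

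If $q$ is symplectic to $p$ and $S=S(p,q)$, then $\pi_q$ induces on $P_p$ the transvection with centre $S$. This is the only nontrivial automorphism of $P_p$ fixing $S^\perp$ pointwise.

**(B4)** Let $t=2$. Then $F=\operatorname{Aut}J$, where $J$ is the split Albert algebra over $\mathbb F_2$. The points are the rank one elements of the 26-dimensional trace zero subspace $V$. Points $p,q$ are adjacent exactly when $p+q$ is a point, and all nonzero vectors in the span of a clique are points.

A symp $S$ is the set of nonzero vectors of a 6-dimensional subspace. The $\pi_p$ are the short root elements. The long root elements $n_S$ correspond to the symps, with $[V,n_S]=\langle S\rangle$. For symplectic $p,q$ we have $\pi_p\pi_q\pi_{p+q}=n_{S(p,q)}$.

The set $P_p$ consists of the nonzero vectors of a symplectic 6-space $W_p$. For $f:P_p\to\mathbb F_2$, the *twist* $T_f$ is the permutation of $St(p)$ sending $u$ to $u+f(S(p,u))\,p$ if $u$ is symplectic to $p$, and fixing all other points. The element $n_S$, for $S\ni p$, acts on $St(p)$ as the twist by $(\cdot\,,S)$. The group $Z(O_p)/\langle\pi_p\rangle$ acts faithfully as the group of twists by linear functions.

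**(B5)** Let $t=2$. Let $S,S',S''$ be the symps on a plane $E$, and let $L\subset E$ be a line. Suppose $u\in S\setminus E$ and $v\in S'\setminus E$ are collinear with all of $L$. Then $u,v$ are symplectic, and $u+v$ lies in $S''\setminus E$ and is collinear with all of $L$. (This is read off in the Fano plane of planes and symps on $L$.)

**Lemma 1.** *The following are pointwise stabilisers in $F$.*

1. *That of $St(p)$ is $\langle\pi_p\rangle$.*
2. *For symplectic $p,q$, that of $St(p)\cap St(q)$ is $\langle\pi_p,\pi_q\rangle$ if $t\neq2$. If $t=2$, it is $\langle\pi_p,\pi_q,n_{S(p,q)}\rangle\cong2^3$.*
3. *For $t=4$ and a line $\ell=pq$, that of $Y_\ell$ is $\langle\pi_p,\pi_q\rangle$.*

*Proof.* The listed elements fix the sets in question. Conversely, an element fixing $St(p)$ pointwise centralises $O_p$, so (1) follows from (B3) and (B4).

(2) Put $S=S(p,q)$, and let $g$ fix $St(p)\cap St(q)$ pointwise. Let $S'$ be a symp on $p$ meeting $S$ in a plane $E$. A point of $S'\setminus E$ collinear with the line $E\cap q^\perp$ is symplectic to both $p$ and $q$. Thus every member of $S^\perp\subset P_p$ contains a fixed point symplectic to $p$, and is itself fixed.

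Multiplying by $\pi_q$ if necessary, we may assume $g\in O_p$. Every line on $p$ lies in a member of $S^\perp$, and contains a unique point collinear with the fixed point just found. Hence $g$ fixes all lines on $p$ pointwise, and $g\in Z(O_p)$. If $t=2$, then $g$ is the twist by a linear function vanishing on $S^\perp$, so $g\in\langle\pi_p,n_S\rangle$.

(3) An element $g$ fixing $Y_\ell$ pointwise fixes every line of $P_p$ that meets the plane $\ell$ of $P_p$. Hence $g\in O_p$. The lines on $p$ fixed pointwise by $g$ form a subspace of $\Lambda_p$ containing all lines within distance 2 of $\ell$. The far graph is connected, so $g$ or $g\pi_q$ fixes all lines on $p$ pointwise. Apply (B3). ∎

Let $A_p$ be the group of permutations of $St(p)$ that fix $p$ and map the symps on $p$ isomorphically onto one another. Let $\bar F_p$ be the image of $F_p$ in $A_p$, and let $A_p^0$ be the kernel of $A_p$ on $\Lambda_p$.

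For $\alpha\in A_p^0$ and $m\in\Lambda_p$, put $h_\alpha(m)=0$ if $\alpha$ fixes $m$ pointwise, and $h_\alpha(m)=1$ otherwise. On each plane through $p$, the map $\alpha$ is trivial or an elation with centre $p$. So $h_\alpha$ is additive. For $t\ne2$ the function $h_\alpha$ determines $\alpha$, because an orthogonal group has no transvection with singular centre.

**Lemma 2.**

1. *If $t=1$, then $A_p=\bar F_p$.*
2. *If $t=2$, every element of $A_p$ is $gT_f$ for some $g\in F_p$ and some function $f$.*
3. *If $t=4$, there are at most two double cosets of $\bar F_p$ in $A_p$.*

*Proof.* By (B3), $A_p=\bar F_pA^0_p$.

For $t=1$, $\Lambda_p$ is the $3\times3\times3$ grid. It has $2^8$ additive functions, and $O_p$ supplies all of them.

For $t=2$, $h_\alpha$ is linear on $p^\perp/\langle p\rangle$ in each symp on $p$. It is therefore also additive on the hyperbolic lines of the quads. With these extra lines, $\Lambda_p$ is the quadric $Q^+(7,2)$, whose universal embedding has dimension 8. Again $O_p$ supplies all possible $h_\alpha$. If $h_\alpha=0$, then on each symp $\alpha$ is trivial or the transvection with centre $p$, so $\alpha$ is a twist.

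For $t=4$, (B1) shows that $A_p$ preserves collinearity on $St(p)$. By [IPS, 8.16], which uses [Y], it follows that $A_p\le\operatorname{Aut}\bar I$. Here $\bar I=\bar F_p^{\infty}\cong2^{20}{:}U_6(2)$, $\operatorname{Out}\bar I\cong S_4$ and $\bar F_p/\bar I\cong S_3$. There are two double cosets of $S_3$ in $S_4$. ∎

## 3. Continuing local isomorphisms

From now on $\mathcal E$ satisfies (a) and (b), or else $t=4$ and $\mathcal E$ satisfies (a) and (c).

We identify $\Gamma(x)$ with the point set of the residue $\mathcal F_x$, and write $St_x(y)$ for the star of $y$ in $\mathcal F_x$. The letter $Q$ denotes an element of type 5, and $Q_x$ is the corresponding symp of $\mathcal F_x$. Elements of type 3 have four vertices and are called *circles*. A triangle $xyz$ is short exactly when it lies in a circle, that is, when $y,z$ are collinear in $\mathcal F_x$.

Under (b), call a 4-clique *generic* if it lies in no $Q$. By (B1), all faces of a generic 4-clique are long.

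### Edge maps

For vertices $x,y$ of $\mathcal H$, define an automorphism $\theta_{xy}$ interchanging them.

* If $t=2$, it is translation by $x+y$.
* If $t\neq2$, it is induced by the transvection with centre $x+y$. It sends $u$ to $u+x+y$ if $xyu$ is short, and fixes $u$ if $xyu$ is long.

This gives an isomorphism $Q_x\to Q_y$ for every $Q$ on an edge $xy$ of $\Gamma$. When the residue of $Q$ is $\hat{\mathcal H}$, we pull the isomorphism back from $\mathcal H$. On a short triangle every one of these maps picks out the fourth vertex of the circle. So they combine to an isomorphism of stars
$$\theta_{xy}:St_x(y)\to St_y(x),\qquad\theta_{yx}=\theta_{xy}^{-1}.$$
Call the edge $xy$ *flat* if $\theta_{xy}$ extends to an isomorphism $\mathcal F_x\to\mathcal F_y$.

### Charts

Let $\mathcal E'$, with graph $\Gamma'$, be a second geometry, satisfying (a) and (b). A *chart* at $x$ is an isomorphism $\varphi_x:\mathcal F_x\to\mathcal F'_{x'}$ for some vertex $x'$ of $\Gamma'$.

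The stabiliser of a vertex in $\operatorname{Aut}\mathcal H$ is the full automorphism group of its polar space. Hence, for each $Q$ on $x$, the chart determines a map $\varphi_x^Q$ from the residue of $Q$ onto the residue of some $Q'$. This map is an isomorphism, preceded if necessary by $\hat{\mathcal H}\to\mathcal H$, and it commutes with the edge maps.

Charts at adjacent vertices $x,y$ are *compatible* if $\varphi_x^Q=\varphi_y^Q$ for every $Q$ on the edge $xy$. Equivalently, $\varphi_y$ extends the isomorphism of stars
$$\varphi_{x|y}=\theta_{x'y'}\,\varphi_x\,\theta_{yx},\qquad y'=\varphi_x(y).$$
Under (b), if we put $\varphi_x(x)=x'$, compatibility just says that the two charts agree wherever both are defined. By Lemma 1(1), if one chart $\varphi_y$ is compatible with $\varphi_x$, then there are exactly two such charts at $y$, namely $\varphi_y$ and $\varphi_y\pi_x$.

A nonempty set $\mathcal A$ of charts is *closed* if, for every $\varphi_x\in\mathcal A$ and every $y\in\Gamma(x)$, the two compatible charts at $y$ exist and lie in $\mathcal A$. A triangle $xyz$ is *good* for $\mathcal A$ if every compatible pair in $\mathcal A$ at two of its vertices extends to a pairwise compatible triple. The third chart is then unique, since $\langle\pi_x\rangle\cap\langle\pi_y\rangle=1$.

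Given compatible $\varphi_x,\varphi_y\in\mathcal A$, choose charts $\psi,\psi'$ at $z$ compatible with $\varphi_x,\varphi_y$ respectively. Call $\psi^{-1}\psi'$ a *defect*. Then:

> **(D)** The pair extends to $z$ exactly when the defect lies in $\langle\pi_x,\pi_y\rangle$. If $xyz$ is short, the defect fixes pointwise every symp of $\mathcal F_z$ on the line $xy$. Under (b), it fixes $St_z(x)\cap St_z(y)$ pointwise.

**Proposition 3.** *Let $\mathcal A$ be a closed set of charts.*

1. *Suppose all short triangles are good. Then $\Gamma$ and $\Gamma'$ have a common connected covering graph to which all their short triangles lift. The two building structures on each of its neighbourhoods coincide.*
2. *Suppose $\mathcal E$ satisfies (b) and all long triangles are good. Then the clique complexes of $\Gamma$ and $\Gamma'$ have isomorphic universal covers.*

*Proof.* (1) Fix $\varphi_x\in\mathcal A$. Consider the charts at neighbours of $x$ that are compatible with $\varphi_x$. Join two of them if they are compatible and sit at collinear points of $\mathcal F_x$. By goodness this gives a double cover of the collinearity graph of $\mathcal F_x$.

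We show that this double cover is trivial. Let $y,z,w$ span a plane of $\mathcal F_x$, and lift the triangle to a path $\varphi_w,\varphi_y,\varphi_z,\varphi'_w$. The triangle $yzw$ is short, and its circle does not contain $x$. The charts $\varphi_w$ and $\varphi'_w$ agree on every symp of $\mathcal F_w$ containing the line $yz$. One of these symps misses $x$, and $\pi_x$ acts nontrivially on it. So $\varphi'_w\ne\varphi_w\pi_x$, and the path is closed. A triangle on a line is a product of three such triangles.

Thus the double cover is trivial over every plane, and so it defines a 2-covering of the chamber system of $\mathcal F_x$. Buildings are simply 2-connected [R, Theorem 4.3], so the cover is trivial.

A *germ* at $x$ is a chart $\varphi_x\in\mathcal A$ together with one of the two sections $(\varphi_y)_{y\in\Gamma(x)}$ of its double cover. A germ is determined by $\varphi_x$ and any one $\varphi_y$. Join this germ to the germ at $y$ determined by the same pair $\varphi_y,\varphi_x$. The resulting graph of germs covers both $\Gamma$ and $\Gamma'$.

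If $xyz$ is short, then $\varphi_x,\varphi_y,\varphi_z$ are pairwise compatible, and each is determined by the other two. So the corresponding three germs form a triangle. Any component of the graph of germs is as required.

(2) We first show that short triangles are good. Let $xyz$ be short, and let $\varphi_x,\varphi_y\in\mathcal A$ be compatible. Let $\psi$ and $\psi\pi_x$ be the charts at $z$ compatible with $\varphi_x$. Work in $\mathcal F_z$, with $\ell$ the line $yx$.

Given $Q$ on the edge $yz$, choose $w\in Q_z$ such that $yw$ is a line at distance 2 from $\ell$. Then $xzw$ is long, and by parity so is $xyw$. Extend $\varphi_x,\varphi_y$ to $\varphi_w$, and then extend $\varphi_x,\varphi_w$ to $z$. This shows that one of $\psi,\psi\pi_x$ agrees with $\varphi_y$ on $Q$.

If $x\in Q$, both do. Otherwise $Q_z$ contains a line on $y$ at distance 3 from $\ell$. On each such line exactly one of the two charts agrees with $\varphi_y$, because $\pi_x$ acts nontrivially on it. Lines adjacent in the far graph lie in a common symp, so they select the same chart. By (B2), one chart works for every $Q$. Hence $xyz$ is good.

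It remains to show that long triangles lift to the graph of germs. Take a germ at $x$ and a long triangle $xyz$. Let $\psi\in\varphi_z\langle\pi_x\rangle$ be the chart compatible with $\varphi_x$ and $\varphi_y$. Choose $w$ collinear with both $y$ and $z$ in $\mathcal F_x$. On the common neighbours of $y,z,w$ we have $\psi=\varphi_y=\varphi_w=\varphi_z$.

In $\mathcal F_w$ the points $y,z$ are symplectic, by parity, and $x\in\{y,z\}^\perp$. Choose a line of the quadrangle $\{y,z\}^\perp$ missing $x$, and write it as $L(u)$. Then $u$ is a common neighbour of $y,z,w$ that is not adjacent to $x$. So $\pi_x$ moves $u$, and $\psi=\varphi_z$. The triangle now lifts as in (1). ∎

## 4. Covers and quotients of the known graphs

Write $M^1,M^-,M^+,M^0$ for the graphs of $3\cdot Fi_{22}$, $3\cdot{}^2E_6(2)$, $E_6(2)$ and $2^{26}{:}F_4(2)$. Thus $M^0$ is the Cayley graph of $V$ with respect to the points. In Sections 4–6, topological terms refer to clique complexes.

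A path $x,u,y$ with distinct nonadjacent ends has type $D_8$ if $x,y$ are special in $\mathcal F_u$, and type $D_6$ if they are opposite. The *$\mu$-graph* of $x,y$ is $\Gamma(x)\cap\Gamma(y)$. We quote three facts from [IPS].

**(M1)** [6.9 and its proof] If all paths of length 2 from $x$ to $y$ have type $D_8$, the $\mu$-graph is connected.

**(M2)** [5.2, 5.3, 6.2] Consider the equivalence relation on edges generated by "the union is a circle". The edges in a class are disjoint. Their union induces a subgraph $\Xi$ of diameter 2, in which all paths of length 2 with nonadjacent ends have type $D_8$. For $t=1$, $\Xi$ has 80 vertices and valency 55. For $t=4$, it has 4600 vertices.

**(M3)** [§4 and the paragraph after 7.3] The graphs of $Fi_{22}$ and ${}^2E_6(2)$ have rank 4. Their vertices are outer involutions, and the nontrivial orbitals consist of the pairs with product of order 2 (the edges), 3 and 4. A pair with product of order 3 has a $\mu$-graph with three components. The corresponding $\mu$-graphs in the triple covers are connected.

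In $M^1$, $M^\pm$ and the graphs of (M3), the vertices are involutions, and the stabiliser of a vertex $u$ is $F\times\langle u\rangle$. By Lemma 1(1), a neighbour $x$ of $u$ acts on $\mathcal F_u$ as $\pi_x$. In particular, (M1) applies to any pair at distance 2 whose product has 2-power order.

**Proposition 4.** *The graphs $M^+$, $M^-$ and $M^1$ are simply connected.*

*Proof for $M^\pm$.* Let $G$ be $E_6(2)$ or $3\cdot{}^2E_6(2)$, and let $\sigma$ be the graph automorphism with centraliser $F$. The vertex set is $\sigma^G$, and the neighbours of $\sigma$ are the elements $\sigma\pi_p$.

Let $U_\gamma$ be the root groups of $G$ indexed by the folded root system $F_4$. For long $\gamma$, $U_\gamma\le F$. For short $\gamma$, $U_\gamma$ has order 4, and the orbit $\sigma^{U_\gamma}$ is an edge. So each $U_\gamma$ lifts canonically to the universal cover, fixing a base vertex $\tilde\sigma$ or preserving an edge through it.

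For independent roots $\gamma,\delta$, let $U$ be the product of the root groups in the cone they span. Put $O=\sigma^U$. Then $|O|=2^s$, where $s\le3$ is the number of short roots in the cone.

If $s\le2$, then $O$ has valency at least $s$ and is connected. If $s=3$, then $U\cap F$ is dihedral of order 8, and its five involutions are short root elements. So $O$ is a vertex-transitive graph on 8 vertices of valency at least 5. In all cases $O$ is connected and has no induced cycle of length greater than 4.

Induced 4-cycles of $O$ are null-homotopic in $M^\pm$ by (M1), because $U\langle\sigma\rangle$ is a 2-group. Hence $O$ lifts isomorphically through $\tilde\sigma$. Therefore $U$ lifts too, compatibly with the lifts of its root groups.

By Steinberg's theorem [St1, §6], [St2], the universal group $G$ is presented by its root groups and the Chevalley commutator relations. The lifts satisfy all these relations, except possibly, in $E_6(2)$, the relations $[x_\alpha,x_{-\sigma\alpha}]=1$ with $\alpha\neq\sigma\alpha$. For these, write $\alpha=\beta_1+\beta_2$ in the subsystem $A_5$ orthogonal to $\sigma\alpha$. The relations already verified give $x_\alpha=[x_{\beta_1},x_{\beta_2}]$ and $[x_{\beta_i},x_{-\sigma\alpha}]=1$, so the missing relation follows.

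Thus the action of $G$ lifts, and $F$ fixes $\tilde\sigma$. The orbit of $\tilde\sigma$ contains a neighbour, hence all neighbours, hence all vertices. So the universal cover has at most $|G:F|$ vertices.

*Proof for $M^1$.* Let $G=3\cdot Fi_{22}$, and let $C$ be the class of involutions lying over the 3-transpositions. We use subgroup and character data from [ATLAS].

The permutation characters $1+429+3080$ and $1+3080+13650+45045$ show that the stabiliser $F$ of a vertex $x$ of the $Fi_{22}$-graph has two orbits on 3-transpositions. One consists of those in $F$, and these generate $F$. The outer involution $x$ lies in a subgroup $2^{10}{:}M_{22}{:}2$, and permutes its 22 commuting transpositions nontrivially. So for $d$ in the other orbit, $xx^d=d^xd$ has order 2. It follows that every $d\in C$ moves every vertex of $M^1$ by at most 1.

All $\mu$-graphs of $M^1$ are connected, by (M1) and (M3). So all closed walks of length at most 4 are null-homotopic. Consequently each $d\in C$ has a unique lift $\tilde d$ to the universal cover that moves every vertex by at most 1. By uniqueness, $\tilde d$ centralises the deck group $N$.

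The group generated by the $\tilde d$ is vertex-transitive and contains the lifted vertex stabiliser. So it is the full group $G^*$ of lifts of elements of $G$, and $N$ is central in $G^*$.

An element $d\in C$ fixing $x$ stabilises some $Q$ on $x$, since the number of symps, 405, is odd. The stabiliser $G_Q\cong2^6{:}Sp_6(2)$ is perfect. It lifts isomorphically to the stabiliser of a lift of the clique $Q$, and this stabiliser contains $\tilde d$. Hence $G^*$ is perfect. The Schur multiplier of $Fi_{22}$ has order 6, so $|N|\le2$.

Any three vertices of $\Xi$ lie in a common closed neighbourhood in $\Xi$, because $3\cdot24<80$. So cycles in $\Xi$ decompose into cycles of length at most 4. Thus $\Xi$ lifts isomorphically, and so does its stabiliser. That stabiliser has order $40\cdot2\cdot|F_p|$, which is divisible by $2^{17}$, so it has odd index in $G$. By Gaschütz's theorem, $G^*$ splits over $N$. Since $G^*$ is perfect, $N=1$. ∎

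**Proposition 5.** *The only locally $\Delta$ graphs covered by $M^0,M^+,M^-,M^1$ are these graphs themselves and the graphs of ${}^2E_6(2)$ and $Fi_{22}$.*

*Proof.* Under a covering of clique complexes, distinct vertices of a fibre are at distance at least 4.

We show that $M^0$ and $M^+$ have diameter at most 3. The graph $M^+$ is the graph on the elements of norm 1 in $J$, adjacent when their difference has rank one. The group $F$ has 7 orbits on $V$ ([CC], [IPS, 4.4]), and hence 14 orbits on $J=V\cup(1+V)$. The subalgebra $M_3(\mathbb F_2)$ has 14 similarity classes. They are distinguished by the characteristic and minimal polynomials, which are $F$-invariant. So every orbit meets $M_3(\mathbb F_2)$.

Every trace zero matrix in $M_3(\mathbb F_2)$ is similar to one with zero diagonal. Splitting it into columns writes it as a sum of at most three points. Every element of $SL_3(2)$ is a product of at most three transvections. This gives both diameter bounds.

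Now let $M$ be one of the triple covers, with deck group $Z$, and use bars for images in $M/Z$. If $\bar x\bar y$ has order 3, then by (M3) all three lifts of $\bar y$ are at distance 2 from $x$.

Every other $\bar y\ne\bar x$ has a neighbour $\bar u$ with $\bar x\bar u$ of order 3. Indeed, the residue of a neighbour of $\bar x$ contains two collinear points, one special to $\bar x$ and one opposite to it, and the action has rank 4.

So all vertices outside $Zx$ are within distance 3 of $x$. A deck transformation of any covering by $M$ therefore preserves every $Z$-orbit, and hence lies in $Z$. Since $M$ is simply connected, the covered graph is $M$ or $M/Z$. ∎

## 5. Theorem A for $t=1$

Take $\Gamma'=M^1$. By Lemma 2(1), the set of all charts is closed. By (D) and Lemma 1(2), all long triangles are good. Propositions 3–5 complete the proof. ∎

## 6. Theorem A for $t=2$

Throughout this section $t=2$, and $\Gamma$ is connected and locally $\Delta$.

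### 6.1 The two kinds of edges

By Lemma 2(2), each edge map has the form $\tau T_f$, where $\tau$ is an isomorphism of buildings.

**Lemma 6.** *The function $f$ is additive. Hence it is either linear, or a quadratic form polarising to the symplectic form. The edge is flat exactly in the first case.*

*Proof.* Let $xyz$ be short, and let $\ell=\{y,z,y+z\}$ be the corresponding line of $\mathcal F_x$. The edge maps are translations on each $Q$, so $\theta_{zx}\theta_{yz}\theta_{xy}$ is the identity on $Y_\ell$. Write each factor as $\tau_iT_{f_i}$, and move the $\tau_i$ to the left. We find that a product of twists with centres $y$, $y+z$, $z$ agrees on $Y_\ell$ with an element of $F$. Call the three twisting functions $f,f',f''$, where $f$ belongs to $\theta_{xy}$.

Let $E$ be a plane on $\ell$, with symps $S,S',S''$. Let $L\subset E$ be a line with $L\cap\ell=\{y+z\}$. Choose $u,v$ as in (B5). The product of twists sends $u$ to $u+f(S)y+f''(S)z$, and acts similarly on $v$ and $u+v$. Linearity gives $f(S)+f(S')=f(S'')$.

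Every plane on $y$ arises in this way, so $f$ is additive. The universal embedding of $W(5,2)$ has dimension 7, so the additive functions are exactly those stated. The last assertion follows from (B3) and (B4). ∎

**Lemma 7.** *If one edge of $\Gamma$ is flat, then all are.*

*Proof.* The relation "symplectic" defines a connected graph on points. So it suffices to show that if $xyz$ is long and $xy$ is flat, then $xz$ is flat.

All edges of $M^0$ are flat, by translation. Hence there is a compatible pair $\varphi_x,\varphi_y$ of charts into $M^0$. The maps $\varphi_{x|z}$ and $\varphi_{y|z}$ agree on their common domain. Identify their target with $\mathcal F_z$ so that $p=x$ and $q=y$ are fixed. We obtain $\alpha=gT_f\in A_p$ and $\beta\in A_q$ that agree on $St(p)\cap St(q)$, with $f$ additive. We must show that $f$ is linear.

Put $S=S(p,q)$. Absorbing a linear twist into $g$, we may assume $f(S)=0$. Then $g$ fixes $q$. Multiplying both maps by $g^{-1}$, we may assume $\alpha=T_f$.

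For $u\in(St(p)\cap St(q))\setminus S$, (B5) gives $S(q,u+p)=S(q,u)+S$ in $W_q$. So $\beta$ acts on $W_q$ by
$$S(q,u)\mapsto S(q,u)+f(S(p,u))\,S .$$
This action is linear. Thus $S(q,u)\mapsto f(S(p,u))$ defines a linear function on $S^\perp/\langle S\rangle$ in $W_q$.

The nonzero vectors of $S^\perp/\langle S\rangle$, in $W_p$ and in $W_q$ alike, correspond to the lines $L(u)$ of the quadrangle $\{p,q\}^\perp$. The resulting bijection is an isomorphism of quadrangles $W(3,2)$, and hence is linear. So $f$ is linear on $S^\perp\subset W_p$. The symplectic form does not vanish on $S^\perp$, so $f$ is linear by Lemma 6. ∎

**Lemma 8.** *Any two long triangles on an edge are joined by a chain of long triangles on that edge in which consecutive members form a generic 4-clique.*

*Proof.* On the points symplectic to $p$, join $u$ and $v$ if they are adjacent and $S(p,u)\ne S(p,v)$. We must show that this graph is connected.

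If $q,q'$ lie in the same symp on $p$, then $\{p,q,q'\}^\perp$ contains a line $L(u)$, and $u$ is joined to both. If two symps on $p$ meet in a plane, then (B5), with $p\notin L$, gives an edge between them. Finally, $P_p$ is connected. ∎

### 6.2 The flat case

**Lemma 9.** *Let $R$ be the group generated by symbols $s_p$, one for each point, subject to $s_p^2=1$ and to $s_ps_q=s_{p+q}$ for adjacent $p,q$. Then the natural map $R\to V$ is an isomorphism.*

*Proof.* Two nonadjacent points $p,q$ lie in a 10-dimensional subspace of $J$ whose rank one elements form a hyperbolic quadric (a symp of the $E_6$-geometry). Inside it, $\langle p,q\rangle^\perp\cap V$ has dimension at least 7, so it contains a hyperbolic pair $a,b$. Computing $s_{a+p+q+b}$ in two ways gives
$$(s_as_p)(s_qs_b)=(s_as_q)(s_ps_b).$$
Hence $R$ is elementary abelian, and it is an $F$-module.

Let $p_\alpha$ be the 24 points that are weight vectors for the short roots $\alpha$. Let $R_0$ be the span of the $s_{p_\alpha}$. The symp belonging to a long root is spanned by six of the $p_\alpha$. By (B4), the 24 corresponding long root elements act trivially on $R/R_0$.

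Let $A\cong SL_3(2)$ be the subgroup belonging to the subsystem $A_2$ spanned by the two short simple roots. Its 21 involutions and 14 four-groups give points and lines, incident as the edges and vertices of the Heawood graph. The 14 line relations have rank 13. So these 21 generators span an $A$-submodule $R_1$ of dimension at most 8.

For short roots $\alpha\ne-\gamma$, the element $\pi_{p_\gamma}$ sends $p_\alpha$ to $p_\alpha$ or to $p_\alpha+p_{\alpha+\gamma}$. Hence the 18 generators $s_{p_\alpha}$ with $\alpha\notin A_2$ also span an $A$-submodule.

Thus $R_0+R_1$ has dimension at most 26. It is invariant under $A$ and the 24 long root elements, which together generate $F$. So it equals $R$. ∎

**Proposition 10.** *If the edges of $\Gamma$ are flat, then $\Gamma\cong M^0$.*

*Proof.* Call an extension $\tau_{xy}:\mathcal F_x\to\mathcal F_y$ of $\theta_{xy}$ a *transport*, and put $\tau_{yx}=\tau_{xy}^{-1}$. Each edge has two transports, $\tau_{xy}$ and $\tau_{xy}\pi_y$. The *holonomy* of a triangle $xyz$ at $x$ is $\tau_{zx}\tau_{yz}\tau_{xy}$. We shall choose transports so that all holonomies are trivial.

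*Step 1: one long triangle.* Let $T=xyz$ be long. Name the vertices of $\{x\}\cup\Gamma(x)$ by vectors, with $x=0$. The map $\theta_{xy}:a\mapsto a+y$ extends to a transport, so it carries sums in $\mathcal F_x$ to sums in $\mathcal F_y$.

For $u\in St_x(y)\cap St_x(z)$, the sum of $u+y$ and $z$ in $\mathcal F_y$ is therefore $\theta_{xy}(u+z+y)=u+z$. So the three edge maps send
$$u\mapsto u+y\mapsto u+z\mapsto u .$$
By Lemma 1(2), the holonomy lies in $\langle\pi_y,\pi_{y+z},\pi_z\rangle\cong2^3$.

Changing the transport on $xy$, $yz$ or $zx$ multiplies the holonomy by $\pi_y$, $\pi_{y+z}$ or $\pi_z$, respectively. So exactly one choice of the three transports has trivial holonomy. We say that $T$ *prefers* these transports.

*Step 2: the preferences agree.* Let $x,y,z,u$ be a generic 4-clique, and choose transports on its six edges. Use the three at $x$ to identify the four residues. The six edges then have directions $y,\ z,\ u,\ y+z,\ z+u,\ u+y$, and the corresponding root involutions commute.

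The holonomy of a face is the product of the $\pi_d$ over the directions $d$ of those of its edges whose transport it does not prefer. The product of the four holonomies is trivial. Hence $\prod_{d\in I}\pi_d=1$, where $I$ is the set of directions of the edges on which the two faces disagree.

The seven points of $\langle y,z,u\rangle$ are pairwise symplectic, by (B1). Fix one of them, $p$. The other six fall into pairs $\{q,p+q\}$, which induce three distinct commuting transvections on $W_p$. No nonempty product of these transvections is trivial. So $q\in I$ if and only if $p+q\in I$.

As $p$ is arbitrary, $I$ is empty or contains all seven points. Since $y+z+u\notin I$, it is empty. By Lemma 8, all long triangles on an edge prefer the same transport. Choose that transport on every edge.

*Step 3: short triangles.* Let $xyz$ be short, with holonomy $h$ at $y$. In any symp of $\mathcal F_y$ on $z$, choose $w$ collinear with $z$ and symplectic to $x$. Then $xyw$ and $xzw$ are long, so $h$ is also the holonomy of $wyz$ at $y$. The latter fixes the chosen symp pointwise. So $h$ fixes $St_y(z)$ pointwise, and $h\in\langle\pi_z\rangle$. By symmetry $h\in\langle\pi_x\rangle$, so $h=1$.

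*Step 4: conclusion.* On the universal cover, the transports identify all residues with $\mathcal F$. Each edge receives a point as its label, the same from both ends. Let $s_p$ move every vertex along its edge labelled $p$. These permutations satisfy the relations of Lemma 9. So $V$ acts transitively, and an orbit map gives a covering $M^0\to\Gamma$. Apply Proposition 5. ∎

### 6.3 The non-flat case

Suppose no edge of $\Gamma$ is flat. By Lemma 7 and Proposition 10, the same holds for $M^+$ and $M^-$.

The sum of two quadratic forms with the same polarisation is linear. So, by Lemma 6, $\varphi_{x|y}$ extends to a chart for every chart $\varphi_x$ between two such graphs. The set of all charts is therefore closed.

For a long triangle $xyz$ and a compatible pair $\varphi_x,\varphi_y$, let $\delta\in\mathbb F_2$ be the class of the defect in
$$\langle\pi_x,\pi_y,n_{S(x,y)}\rangle/\langle\pi_x,\pi_y\rangle .$$
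By (D), $\delta=0$ exactly when the pair extends to $z$. The invariant $\delta$ is additive under composition of charts.

The automorphism group of $M^\pm$ is transitive on the compatible pairs of charts into $M^\pm$ at a given edge. Indeed, it is transitive on the charts $\varphi_x$, and the involution $x'$ fixes $\varphi_x$ and interchanges the two choices of $\varphi_y$. So, for the target $M^\pm$, the value of $\delta$ depends only on the triangle. It is zero exactly when the triangle carries a compatible triple of charts.

For charts from $M^+$ to $M^-$, the value of $\delta$ is constant, since $\operatorname{Aut}M^+$ is transitive on long triangles. If it were 0, Propositions 3 and 4 would give $M^+\cong M^-$. These graphs have different orders, so the value is 1.

By additivity, each long triangle of $\Gamma$ is good for exactly one of the targets $M^+$ and $M^-$. Call this the *sign* of the triangle.

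We claim that the faces of a generic 4-clique $x,y,z,w$ have the same sign. Two of the three faces at $x$ do, say $xyz$ and $xzw$. Choose a compatible pair $\varphi_x,\varphi_z$ into the corresponding target, and extend it over these faces to $\varphi_y$ and $\varphi_w$. Let $\psi$ be a chart at $w$ compatible with $\varphi_y$.

Then $\varphi_w^{-1}\psi$ fixes both $St_w(y)\cap St_w(x)$ and $St_w(y)\cap St_w(z)$ pointwise. By Lemma 1(2), it lies in
$$\langle\pi_y,\pi_x,n_S\rangle\cap\langle\pi_y,\pi_z,n_{S'}\rangle,\qquad S=S(y,x)\ne S'=S(y,z).$$
Now $\pi_x$ and $\pi_z$ induce different transvections on $W_y$, while $n_S$ and $n_{S'}$ are different nontrivial twists. So this intersection is $\langle\pi_y\rangle$. Hence $\varphi_w$ is compatible with $\varphi_y$, and $xyw$ has the same sign. Repeating the argument at $y$ proves the claim.

By Lemma 8, all long triangles on an edge have the same sign. Since $\Gamma$ and the symplectic graph on points are connected, the sign is constant. By Propositions 3 and 4, $\Gamma$ is covered by $M^+$ or $M^-$. Proposition 5 completes the proof of Theorem A for $t=2$. ∎

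## 7. Proof of Theorem B

Let $t=4$, let $\mathcal E$ satisfy (a) and (c), and take $\mathcal E'=\mathcal E(B)$.

### 7.1 A closed set of charts

Let $h$ be an additive function on $\Lambda_p$ that vanishes within distance 1 of $\ell$. In a quad on $\ell$, the points at distance 2 from $\ell$ form a connected graph, and $h$ is constant on it. Write $h_R$ for this constant, where $R$ is the rank one matrix corresponding to the quad. By (B2), on the far graph we have
$$h(X+R)=h(X)+h_R. \tag{1}$$
So $h$ restricts to an affine function on the 9-dimensional $\mathbb F_2$-space of Hermitian matrices, and this restriction determines $h$. There are thus at most $2^{10}$ such functions.

**Lemma 11.** *Let $\ell=pq$ be a line. If $\alpha\in A_p$ and $\beta\in A_q$ agree on $Y_\ell$, then $\alpha\in\bar F_p$.*

*Proof.* Multiplying both maps by an element of $F_p\cap F_q$, we may assume $\alpha\in A_p^0$. Let $K$ be the group of all elements of $A_p^0$ that agree on $Y_\ell$ with some element of $A_q$. It contains the image of $O_p\cap F_q$, which has order $2^{19}$.

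On a plane containing $\ell$, an element $\alpha\in K$ is either trivial or the elation with centre $p$ and axis $\ell$. The elation interchanges the other two lines on $q$. So the action of $\alpha$ on all these planes is determined by the action of the corresponding $\beta$ on $\Lambda_q$.

This $\beta$ fixes every symp on $\ell$, that is, it fixes a plane of $P_q$ pointwise. There are $2^9$ such elements in $P\Gamma U_6(2)$. By the count above, at most $2^{10}$ elements of $K$ act trivially on all planes containing $\ell$. Hence $|K|\le2^{19}$, and $K\le\bar F_p$. ∎

**Lemma 12.** *Every short triangle has an edge that is not flat.*

*Proof.* Let $xyz$ be short. In $\mathcal F_x$ put $p=y$, $q=z$ and $\ell=pq$. On each symp containing $\ell$, the map $\theta_{zx}\theta_{yz}\theta_{xy}$ is the product of the symplectic transvections with centres $p$, $p+q$, $q$. This product is
$$v\mapsto v+(v,p)q+(v,q)p .$$

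Suppose all three edges are flat. Then this map on $Y_\ell$ extends to some $g\in F_p$. It fixes every line on $p$ within distance 2 of $\ell$, so $g\in O_p$, as in Lemma 1(3).

The function $h_g$ vanishes within distance 1 of $\ell$ and equals 1 at distance 2. By (1), it is a proper 2-colouring of the far graph. But the five rank one Hermitian $2\times2$ matrices over $\mathbb F_4$ sum to zero, so the far graph has an odd cycle. This is a contradiction. ∎

Let $\mathcal A$ be the set of charts that are compatible with a chart at some neighbour. By Lemma 12, both $\mathcal E$ and $\mathcal E(B)$ have non-flat edges. By Lemma 2(3), two non-flat edge maps differ by isomorphisms of buildings on the two sides. These isomorphisms form a compatible pair, so $\mathcal A\neq\varnothing$.

Let $\varphi_x,\varphi_y$ be compatible, and let $xyz$ be short. The maps $\varphi_{x|z}$ and $\varphi_{y|z}$ agree on all symps of $\mathcal F_z$ containing the line $xy$. By Lemma 11, $\varphi_{x|z}$ extends to a chart. The collinearity graph of $\mathcal F_x$ is connected, so $\mathcal A$ is closed.

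By (D) and Lemma 1(3), all short triangles are good. Thus Proposition 3(1) applies.

### 7.2 The fundamental group

**Lemma 13.** *Let $X$ be the 2-complex formed by $\Theta$ and its short triangles. Then $|\pi_1(X)|=2$, and the universal cover of $X$ has graph $\hat\Theta$.*

*Proof.* Write $[xyz]\in\pi_1(X,x)$ for the class of a triangle. Fix $Q$ on $x$. Suppose $z,w\in Q_x$ are collinear with each other, but neither is collinear with $y\in Q_x$. By parity $yzw$ is short, so $[xyz]=[xyw]$.

The points of $Q_x$ not collinear with a given point form a connected graph, and any two points have a common non-collinear point. Hence all long triangles at $x$ in $Q$, with either orientation, have the same class $m(x,Q)$. In particular $m(x,Q)^2=1$. Moving the base point along an edge $xy$ of $Q$ takes $m(x,Q)$ to $m(y,Q)$.

We show that $m(x,Q)$ does not depend on $Q$. Take $Q$ on a vertex $y$, and a point $x$ of $\mathcal F_y$ outside $Q_y$ that is collinear with a line $L$ of $Q_y$. Choose points $z,w,w_1,w_2,w_3$ outside $L$, one in each of the five planes of $Q_y$ on $L$.

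Together with $y$, these are six neighbours of $x$. Any three of them form a long triangle in $Q$, and so form a generic 4-clique with $x$. The map $\theta_{yx}$ sends $x$ to $y$ and fixes the other five. So in $\mathcal F_x$ all six are collinear with the line $L'=\theta_{yx}(L)$. They determine six points $a,b,c,c_1,c_2,c_3$, no three collinear, of the plane $PG(2,4)$ formed by the planes and symps on $L'$.

For a line $l$ of this projective plane, write $m_l$ for the corresponding element $m(x,\cdot)$. Both $[xyz][xzw][xwy]$ and $[xyz][xzw_i][xw_iy]$ equal $m(y,Q)$, moved along $yx$. Hence
$$m_{bc}\,m_{ca}=m_{bc_i}\,m_{c_ia}\qquad(i=1,2,3).$$
The stabiliser of $x$ and $L'$ in $B$ induces a group containing $L_3(4)$, which is transitive on ordered triangles. So there are three such relations for every ordered triangle $a,b,c$.

Call two ordered pairs $(l,l')$ of distinct lines equivalent if they give the same product $m_lm_{l'}$. For a given pair there are 16 choices of $b\in l$ and $a\in l'$ other than $c=l\cap l'$. The relations therefore give 48 further pairs equivalent to it.

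There are 420 pairs, so there are at most 8 classes. They are permuted transitively by $L_3(4)$, which has no proper subgroup of index less than 21. So $m_lm_{l'}$ is a constant $d$. From $(m_lm_{l'})(m_{l'}m_{l''})=m_lm_{l''}$ we get $d=1$.

Thus symps with a common line give the same element, and by connectedness so do all symps of $\mathcal F_x$. Hence all long triangles, joined to the base point by arbitrary paths, represent a single element of order at most 2.

The clique complex of $\Theta$ is simply connected [I], so this element generates $\pi_1(X)$. The cover $\hat\Theta$ shows that it is nontrivial. ∎

By Proposition 3(1) and Lemma 13, there is a covering $\hat\Theta\to\Gamma$ inducing isomorphisms of the vertex residues. It is the universal covering of the complex of short triangles of $\Gamma$. Let $N$ be its deck group.

A geometry is determined by its graph and the buildings $\mathcal F_x$. Indeed, an element of type at least 3 on an edge is determined by its circles on that edge, and residues are connected. Hence $N$ acts on $\hat{\mathcal E}(B)$, with quotient $\mathcal E$.

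### 7.3 The deck group

The fibres of $\hat\Theta\to\Theta$ are the antipodal pairs in the residues $\hat{\mathcal H}$, so $N$ permutes them. Thus $N$ induces a subgroup $\bar N$ of $\operatorname{Aut}\Theta=B$. It remains to prove that $\bar N=1$.

Let $\Theta_2^4(a)$ be the set of vertices joined to $a$ by a path of type $D_8$. If $b\in\Theta(a)\cup\Theta^4_2(a)$, then both lifts of $b$ lie within distance 2 of any given lift of $a$. For $b\in\Theta(a)$, use a long triangle on $ab$. For a path $a,u,b$ of type $D_8$, choose $v$ in $\mathcal F_u$ collinear with $a$ and symplectic to $b$. The cycle $a,u,b,v$ is the product of a short and a long triangle, so it does not lift.

By (a), distinct vertices in an $N$-orbit are at distance at least 3. Therefore
$$g(a)\notin\Theta(a)\cup\Theta_2^4(a)\quad\text{for all } g\in\bar N,\ a\in\Theta. \tag{2}$$

Suppose $g\in\bar N$ has prime order $r$. We use three facts from [ATLAS]:

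* if $r\le7$, then $g$ lies in an involution centraliser $2^{1+22}.Co_2$;
* if $r\ge11$, then $|C_B(g)|\le1320$;
* nontrivial irreducible characters of $B$ have degree at least 4371.

*Case $r\le7$.* The group $2^{1+22}.Co_2$ stabilises a subgraph $\Xi$, formed by the 2300 edges whose product is its central involution. By (M2) and (2), $g$ fixes $\Xi$ pointwise. In particular it fixes two adjacent vertices $a,p$.

If $q$ is collinear with $p$ in $\mathcal F_a$, then so is $g(q)$. Thus $q$ and $g(q)$ are not opposite, and (2) gives $g(q)=q$. By connectedness $g$ fixes $\Theta(a)$ pointwise, and then all of $\Theta$. This is a contradiction.

*Case $r\ge11$.* The relation $\Theta_2^4$ has valency $k=11\,174\,042\,880$ [IPS, 6.10], on $n<2k$ vertices. All orbitals of $B$ on $\Theta$ are symmetric, so the permutation character $1+\sum\chi_i$ is multiplicity-free. Let $\lambda_i$ be the eigenvalue of the relation on the constituent $\chi_i$.

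The number of vertices $a$ with $g(a)\in\Theta_2^4(a)$ is $k+\sum\lambda_i\chi_i(g)$. We have
$$\sum\chi_i(1)\lambda_i^2=nk-k^2<k^2,\qquad\sum|\chi_i(g)|^2\le|C_B(g)|\le1320 .$$
By the Cauchy–Schwarz inequality,
$$\Big|\sum\lambda_i\chi_i(g)\Big|\le k\sqrt{1320/4371}<k .$$
So such a vertex exists, contradicting (2).

Hence $\bar N=1$, and $\mathcal E$ is $\hat{\mathcal E}(B)$ or $\mathcal E(B)$. This proves Theorem B, and with it the remaining case $t=4$ of Theorem A. ∎

## References

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.

[BCN] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[CC] A. M. Cohen, B. N. Cooperstein, The 2-spaces of the standard $E_6(q)$-module, *Geom. Dedicata* 25 (1988), 467–480.

[Co] A. M. Cohen, Points and lines in metasymplectic spaces, *Ann. Discrete Math.* 18 (1983), 193–196.

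[CP] H. Cuypers, A. Pasini, Locally polar geometries with affine planes, *European J. Combin.* 13 (1992), 39–57.

[I] A. A. Ivanov, A geometric characterization of Fischer's Baby Monster, *J. Algebraic Combin.* 1 (1992), 45–69.

[IP] A. A. Ivanov, D. V. Pasechnik, $c$-extensions of the $F_4(2)$-building, *Discrete Math.* 264 (2003), 91–110.

[IPS] A. A. Ivanov, D. V. Pasechnik, S. V. Shpectorov, Extended $F_4$-buildings and the Baby Monster, *Invent. Math.* 144 (2001), 399–433; arXiv:math/0012266.

[IW] A. A. Ivanov, C. Wiedorn, More on geometries of the Fischer group $Fi_{22}$, *J. Algebraic Combin.* 16 (2002), 111–150.

[R] M. Ronan, *Lectures on Buildings*, Academic Press, 1989.

[St1] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968.

[St2] R. Steinberg, Generators, relations and coverings of algebraic groups, II, *J. Algebra* 71 (1981), 527–543.

[Y] S. Yoshiara, On some extended dual polar spaces I, *European J. Combin.* 15 (1994), 73–86.
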